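\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\textbf{Best constants and extremal data for\\ fractional porous medium equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best constant in the $L^1$--$L^p$ smoothing effect, $1<p\le\infty$, for $u_t+(-\Delta)^{\sigma/2}u^m=0$ in $\R^N$, with $N\ge1$, $0<\sigma<2$ and $m>(N-\sigma)_+/N$. We prove that it is given by the Barenblatt solution if and only if $m\le1$. This answers a question of V\'azquez and Volzone. The constant is attained by an integrable datum if and only if $m>1$, and then every extremal datum is a compactly supported function in $L^m$. For $m>1$ we also compare the concentration of every solution with that of an explicit profile. This gives explicit upper and lower bounds for the best constant, which agree in the limit $m\to\infty$.
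\end{abstract}

\section{Introduction}

Symmetrization produces sharp estimates by reducing a family of problems to a single worst case. For elliptic equations the method is due to Talenti \cite{Tal}. For parabolic equations it takes the form of a comparison of mass concentrations, see Bandle \cite{Ban} and V\'azquez \cite{V82}. For $u_t=\Delta u^m$ and data of given mass, the worst case is the Dirac mass. The Barenblatt solution therefore gives the best constants in the decay estimates, for slow and fast diffusion alike \cite{Vbook}.

We consider the same question for nonnegative solutions of
\begin{equation}\label{eq}
u_t+(-\Delta)^{\sigma/2}u^m=0\quad\text{in }\R^N\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
where $N\ge1$, $0<\sigma<2$ and $m>m_c:=(N-\sigma)_+/N$. By \cite{PQRV}, for $1<p\le\infty$ there is a smallest finite constant $C_p=C_p(N,\sigma,m)$ such that
\begin{equation}\label{smooth}
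\|u(t)\|_p\le C_p\,\|u_0\|_1^{\delta}\,t^{-\gamma}
\end{equation}
for all $u_0\in L^1$ and $t>0$. Here
\[
\beta=\frac1{N(m-1)+\sigma},\quad \alpha=N\beta,\quad \gamma=\alpha\Big(1-\frac1p\Big),\quad
\delta=1-(m-1)\gamma=\sigma\beta+\frac{1-\sigma\beta}{p}.
\]
The Barenblatt solution of unit mass, $U(x,t)=t^{-\alpha}F(xt^{-\beta})$, constructed in \cite{VBar}, shows that $C_p\ge\|F\|_p$.

The main theorem of V\'azquez and Volzone \cite[Theorems 4.1 and 4.2]{VV2} states that $C_p=\|F\|_p$ for $m_c<m\le1$. For $m>1$ the general comparison of concentrations is known to fail \cite{VV1,Vmesa}, and \cite[Section 7]{VV2} asks whether the Barenblatt solution nevertheless gives the best constant. Since then, smoothing effects have been proved for large classes of nonlocal operators \cite{BE} and on manifolds \cite{CGM}. Symmetrization without the extension problem has been developed in \cite{FV,FPV}. To our knowledge the question has remained open.

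\medskip
\noindent{\sc Main results.} We settle the question for all $N$, $\sigma$, $m$ and $p$. Theorems \ref{thm.fast} and \ref{thm.slow} give the following alternative.
\begin{itemize}
\item If $m_c<m\le1$, then $C_p=\|F\|_p$, and \eqref{smooth} is strict for every nontrivial $u_0\in L^1$.
\item If $m>1$, then $C_p>\|F\|_p$, and equality in \eqref{smooth} is attained. Every extremal datum, even among measures, is a compactly supported function in $L^m$.
\end{itemize}
The mechanism for $m>1$ is the following. By time $\ve$ the Barenblatt solution has sent a mass of order $\ve^{\sigma\beta}$ far away, where it hardly affects $\|U(1)\|_p$. If we discard that mass and restart the clock, we gain $\ve^{\sigma\beta}$ in \eqref{smooth} and lose only $\ve$. Now $\sigma\beta<1$ exactly when $m>1$.

We do not obtain a closed formula for $C_p$ when $m>1$, but we enclose it between explicit bounds. Theorem \ref{thm.expl} shows that all solutions are less concentrated than an explicit self-similar function, and that
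\begin{equation}\label{two}
(1+\nu)^{-1/\nu}K\le C_\infty^{1/\alpha}\le K,\qquad \nu=\frac{N(m-1)}{\sigma},
\end{equation}
where $K$ is the expression in Gamma functions given in \eqref{K}. The factor $(1+\nu)^{-1/\nu}$ always exceeds $1/e$ and tends to $1$ as $\nu\to\infty$. Theorem \ref{thm.mesa} gives the exact size of the gap between $F(0)$ and $C_\infty$ as $m\to\infty$.

The range $m<1$ also needs a new proof. The argument of \cite{VV2} relies on a comparison principle for concave nonlinearities, \cite[Corollary 2.2]{VV2}, quoted from \cite{VV1}. Proposition \ref{prop.fail} shows that this principle fails for every $m\in(m_c,1)$. We replace it by Theorem \ref{thm.comp}, a comparison with special self-similar barriers which is valid on both sides of $m=1$.

\section{Notation and known results}

We write $s=\sigma/2$ and $L=(-\Delta)^s$. The kernel of $L$ is $J(x)=c_{N,\sigma}|x|^{-N-\sigma}$, and its form is
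\[
\E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x-y)\,dx\,dy .
\]
Balls $B_r$ are centred at the origin, and $\omega_N=|B_1|$. All data are nonnegative.

\subsection{Concentration and flux}

A function is \emph{rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. The spherical decreasing rearrangement of $f$ is $f^\#$. For rearranged $f,g\in L^1$ we write $f\prec g$ if $\int_{B_r}f\le\int_{B_r}g$ for all $r$. This implies $\|f\|_p\le\|g\|_p$ for all $p$.

The \emph{flux} of a rearranged function $f$ out of $B_r$ is
\[
\Phi_r(f)=\int_{B_r}\int_{B_r^c}(f(x)-f(y))J(x-y)\,dy\,dx\in[0,\infty].
\]
Set $g_r(x)=\int_{B_r^c}J(x-y)\,dy$ for $|x|<r$, and $g_r(x)=\int_{B_r}J(x-y)\,dy$ for $|x|>r$. Then $g_r(x)\le C\,||x|-r|^{-\sigma}$. If $f\ge c$ in $B_r$ and $f\le c$ outside, then
\begin{equation}\label{flux}
\Phi_r(f)=\int|f-c|\,g_r\,dx .
\end{equation}

\begin{lemma}\label{lem.g}
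The function $(r^2-|x|^2)^s g_r(x)$ is nondecreasing in $|x|$ for $|x|<r$. The function $|x|^{N+\sigma}g_r(x)$ is nonincreasing in $|x|$ for $|x|>r$.
\end{lemma}

\begin{proof}
Let $|x|<r$, $|e|=1$ and $a=(r^2-|x|^2)^{1/2}$. The distances from $x$ to $\partial B_r$ in the directions $\pm e$ are $a\exp(\mp\lambda)$, where $\sinh\lambda=x\cdot e/a$. Polar coordinates centred at $x$ give
\[
a^\sigma g_r(x)=\frac{c_{N,\sigma}}\sigma\int_{|e|=1}\cosh(\sigma\lambda)\,de ,
\]
and $|\lambda|$ is nondecreasing as $x$ moves outwards along a ray.

For $|x|>r$, the quantity $|x|^{N+\sigma}g_r(x)/|B_r|$ is the mean of $J$ over a ball of radius $r/|x|$ centred at a unit vector. Since $J$ is subharmonic away from $0$, this mean increases with the radius.
\end{proof}

\subsection{The semigroup and the Barenblatt solution}

We use the following facts for $m>m_c$.

\smallskip
\noindent(S1) \cite[Theorems 2.1 and 2.2]{PQRV}. For $u_0\in L^1$, problem \eqref{eq} has a unique weak solution $u(t)=S_tu_0$, and $u\in C([0,\infty);L^1)$. The maps $S_t$ preserve order and mass, are contractions in $L^1$, and do not increase $L^p$ norms. Nontrivial solutions are positive and continuous for $t>0$, and satisfy \eqref{smooth}. Moreover $u_t\in L^\infty((\tau,\infty);L^1)$ for all $\tau>0$. Hence almost every $t$ is a \emph{regular time}, by which we mean that $u$ is differentiable in $L^1$ at $t$, that $\E(u^m,u^m)<\infty$, and that
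\begin{equation}\label{weak}
\E(u^m,\varphi)=-\int u_t\,\varphi\qquad\text{for all }\varphi\in H^s\cap L^\infty .
\end{equation}
In particular, for $\varphi\in C_c^\infty(\R^N)$,
\begin{equation}\label{vweak}
\int\varphi\,u(t_2)-\int\varphi\,u(t_1)=-\int_{t_1}^{t_2}\!\!\int u^mL\varphi .
\end{equation}

\noindent(S2) Nonnegative solutions are classical for $t>0$: the functions $u_t$ and $Lu^m$ are locally H\"older continuous, and the equation holds at every point \cite{VPQR}. If $m>1$, the solutions of mass at most $1$ have a common modulus of continuity on $\R^N\times[\tau,\infty)$ for each $\tau>0$; see \cite{AC,PQRV} and \cite[Section 4]{VBar}.

\smallskip
\noindent(S3) \cite[Theorem 1.1]{VBar}. The profile $F$ is rearranged, bounded, continuous and positive, and has unit mass. We have $U(t+\tau)=S_tU(\tau)$ for $\tau>0$, and so
\begin{equation}\label{prof}
LF^m=\beta\,\mathrm{div}(xF).
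\end{equation}

\noindent(S4) If $m<1$, then $t^{-1/(1-m)}u(x,t)$ is nonincreasing in $t$. This is the estimate of B\'enilan and Crandall \cite{BC}. It follows from $S_tu_0\le S_t(\lambda u_0)=\lambda S_{\lambda^{m-1}t}u_0$ for $\lambda\ge1$.

\smallskip
The scaling $u\mapsto a\,u(bx,a^{m-1}b^\sigma t)$ preserves the equation and the ratio of the two sides of \eqref{smooth}. We may therefore normalize $\|u_0\|_1=1$ and $t=1$.

\section{Comparison with self-similar barriers}

We first show that the relation $\prec$ is not preserved by fast diffusion.

\begin{proposition}\label{prop.fail}
Let $m_c<m<1$. There are bounded, compactly supported, rearranged data $u_0\prec v_0$ such that $(S_tu_0)^\#\prec S_tv_0$ fails for all small $t>0$.
\end{proposition}

\begin{proof}
Choose $a<2<b$ with $|B_2\setminus B_a|=|B_b\setminus B_2|=\eta$, where $\eta$ is small. Set $v_0=\one_{B_2}$ and $u_0=\one_{B_a}+\frac12\one_{B_b\setminus B_a}$. Then $u_0\prec v_0$. Let $\varphi\in C_c^\infty(B_1)$ be rearranged and nonzero, so that $L\varphi=-c<0$ on $\partial B_2$. By \eqref{vweak},
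\[
\frac d{dt}\Big|_{t=0}\int\varphi\,(S_tu_0-S_tv_0)=-\int(u_0^m-v_0^m)L\varphi=c\,(2^{1-m}-1)\,\eta+o(\eta).
\]
Fix $\eta$ so that this is positive. Then $\int\varphi\,S_tu_0>\int\varphi\,S_tv_0$ for small $t>0$. Since $\varphi$ is a superposition of functions $\one_{B_r}$, the claim follows.
\end{proof}

Comparison does hold if the more concentrated function has the right shape.

\begin{definition}\label{def}
Let $G$ be continuous, rearranged and of unit mass, with $\{G>0\}=B_R$, $R\le\infty$. Assume that $G$ is locally Lipschitz in $B_R\setminus\{0\}$. We call $G$ a \emph{barrier} if for every $r\in(0,R)$:
\begin{itemize}
\item[(B1)] $\Phi_r(G^m)\ge\alpha|B_r|\,G(r)$;
\item[(B2)] if $m>1$, then $G^{m-1}g_r$ is nondecreasing in $|x|$ for $|x|<r$; if $m<1$, then $R=\infty$ and $G^{m-1}g_r$ is nonincreasing in $|x|$ for $|x|>r$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm.comp}
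Let $G$ be a barrier, let $v(x,t)=t^{-\alpha}G(xt^{-\beta})$, and let $u=S_tu_0$ with $\|u_0\|_1\le1$. For every $\tau\ge0$ the function
\[
z_\tau(t)=\sup_{r\ge0}\int_{B_r}\big(u^\#(t)-v(t+\tau)\big)
\]
is nonincreasing in $t>0$. Moreover, $u^\#(t)\prec v(t)$ for all $t>0$.
\end{theorem}

We need two lemmas. The first uses the Riesz rearrangement inequality, as in the direct approach of \cite{FV}.

\begin{lemma}\label{lem.riesz}
Let $t$ be a regular time, $k>0$, $E=\{u(t)>k\}$ and $|E|=|B_r|>0$. Then
\begin{equation}\label{riesz}
-\int_Eu_t\ge\int_E\int_{E^c}(u^m(x)-u^m(y))J(x-y)\,dy\,dx\ge\Phi_r\big((u^\#)^m\big).
\end{equation}
\end{lemma}

\begin{proof}
For the first inequality, take $\varphi=\min\{1,j(u^m-k^m)_+\}$ in \eqref{weak}, let $j\to\infty$ and use Fatou's lemma. The middle term equals
\[
\int_0^\infty ml^{m-1}\int_{\{u>\max(k,l)\}}\int_{\{u>\min(k,l)\}^c}J(x-y)\,dy\,dx\,dl .
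\]
Let $J_j=\min(J,j)$. For sets $E_1,E_2$ of finite measure,
\[
\int_{E_1}\int_{E_2^c}J_j(x-y)=|E_1|\,\|J_j\|_1-\int_{E_1}\int_{E_2}J_j(x-y).
\]
By Riesz's inequality this does not increase when $E_1,E_2$ are replaced by centred balls of the same measures. Let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem.touch}
Let $G$ be as in Definition \ref{def}, except that {\rm(B1)} is not required. Let $f$ be bounded and rearranged. Suppose that $\rho\mapsto\int_{B_\rho}(f-G)$ attains its maximum at $r\in(0,R)$, and put $k=G(r)$. Then $f\ge k$ for $|x|<r$, $f\le k$ for $|x|>r$, and
\[
\Phi_r(f^m)\ge\Phi_r(G^m).
\]
If $m<1$, the inequality is strict unless $f=G$ a.e.
\end{lemma}

\begin{proof}
By maximality, $\int_{B_r\setminus B_\rho}(f-G)\ge0$ for $\rho<r$ and $\int_{B_\rho\setminus B_r}(f-G)\le0$ for $\rho>r$. Letting $\rho\to r$ gives the first assertion. Therefore
\begin{equation}\label{shell}
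\int_D|f-k|\ge\int_D|G-k|\qquad\text{for }D=B_r\setminus B_\rho\text{ and for }D=B_\rho\setminus B_r .
\end{equation}
If $m\ge1$, let $H=G$ in $B_r$ and $H=f$ outside. If $m<1$, let $H=f$ in $B_r$ and $H=G$ outside. Put $\psi=mH^{m-1}g_r$. In each of the four cases, the tangent line inequality for $l\mapsto l^m$ at $l=H$ gives
\begin{equation}\label{tangent}
|f^m-k^m|\,g_r+\psi\,|G-k|\ \ge\ |G^m-k^m|\,g_r+\psi\,|f-k| .
\end{equation}
The weight $\psi$ is nondecreasing in $|x|$ inside $B_r$ and nonincreasing outside. Where $H=f$, or if $m=1$, this follows from Lemma \ref{lem.g}. In the other cases it is (B2). Applying \eqref{shell} to the superlevel sets of $\psi$, we get
\[
\int_{B_\rho}\psi\,|f-k|\ge\int_{B_\rho}\psi\,|G-k|\qquad\text{for }\rho>r .
\]
The right-hand side is finite, since its integrand is $O(||x|-r|^{1-\sigma})$. For the same reason $\Phi_r(G^m)<\infty$. Integrate \eqref{tangent} over $B_\rho$, cancel, let $\rho\to\infty$ and use \eqref{flux}. If $m<1$, then \eqref{tangent} is strict wherever $f\ne G$, which gives the last assertion.
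\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.comp}]
Put $\varrho=rt^{-\beta}$. For $\varrho<R$, scaling and (B1) give
\begin{equation}\label{super}
-\frac d{dt}\int_{B_r}v(t)=\frac\alpha t|B_\varrho|\,G(\varrho)\le\frac1t\Phi_\varrho(G^m)=\Phi_r(v^m(t)).
\end{equation}
Since $|B_\varrho|G(\varrho)\le1$ and $u$ is locally Lipschitz in $t$ with values in $L^1$, the function $z_\tau\ge0$ is locally Lipschitz.

Let $t$ be a regular time at which $z_\tau$ is positive and differentiable. The supremum is attained, and only at radii where $v(t+\tau)>0$, because $\|u(t)\|_1\le1$. Let $r>0$ be the smallest maximum point and let $k=v(r,t+\tau)$. Lemma \ref{lem.touch} applies to $u^\#(t)$ and $v(t+\tau)$, since (B2) is invariant under scaling. By minimality of $r$, $\int_{B_r\setminus B_\rho}(u^\#(t)-k)>0$ for all $\rho<r$, so $u^\#(t)>k$ in $B_r$. Hence $E=\{u(t)>k\}$ has measure $|B_r|$. For all $t'>0$,
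\[
z_\tau(t')\ge\int_Eu(t')-\int_{B_r}v(t'+\tau),
\]
with equality at $t'=t$. The two sides thus have the same derivative at $t$. By \eqref{riesz}, \eqref{super} and Lemma \ref{lem.touch},
\[
z_\tau'(t)\le\Phi_r(v^m(t+\tau))-\Phi_r\big((u^\#(t))^m\big)\le0 .
\]
So $z_\tau$ is nonincreasing. Finally, for every $\rho>0$,
\[
z_0(t)\le\int_{B_\rho}u^\#(t)+\int_{B_\rho^c}v(t)\longrightarrow\int_{B_\rho}u_0^\#\qquad\text{as }t\to0 .
\]
Hence $z_0\equiv0$.
\end{proof}

\section{Optimal estimates in the fast diffusion range}

\begin{theorem}\label{thm.fast}
Let $m_c<m\le1$, $1<p\le\infty$, and $u=S_tu_0$ with $\|u_0\|_1=1$. Then $u^\#(t)\prec U(t)$ and $\|u(t)\|_p<\|U(t)\|_p$ for all $t>0$. In particular $C_p=\|F\|_p$, and no integrable datum attains this constant.
\end{theorem}

\begin{proof}
{\sc Step 1: $F$ is a barrier.} Let $m<1$. With $\varrho=|x|t^{-\beta}$ we have
\[
t^{-1/(1-m)}U(x,t)=|x|^{-\sigma/(1-m)}\varrho^{\sigma/(1-m)}F(\varrho).
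\]
Apply (S4) to $U(\cdot+\tau)$ and let $\tau\to0$. It follows that $\varrho^{\sigma/(1-m)}F(\varrho)$ is nondecreasing. As $F$ is nonincreasing, it is locally Lipschitz away from $0$. Also $|x|^{-\sigma}F^{m-1}$ is nonincreasing, so (B2) follows from Lemma \ref{lem.g}. If $m=1$, then $F$ is smooth and (B2) is void.

By the Lipschitz bound and dominated convergence, $\Phi_\rho(F^m)=\rho^{N-\sigma}\Phi_1(F^m(\rho\,\cdot))$ is continuous in $\rho$. Test \eqref{prof} with $\ve^{-1}\int_r^{r+\ve}\one_{B_\rho}\,d\rho$ and let $\ve\to0$. This gives (B1) with equality. Theorem \ref{thm.comp} now yields $u^\#(t)\prec U(t)$, and so $C_p=\|F\|_p$.

It remains to prove the strict inequality at $t=1$. For $m=1$ it follows from $u(1)=F*u_0$, since $L^p$ is strictly convex for $1<p<\infty$ and $F$ has a unique maximum point. From now on $m<1$.

\smallskip
{\sc Step 2: $F$ is strictly decreasing.} Suppose that $F=k$ on an open annulus, and write $\{F^m>l\}=B_{r(l)}$. On the annulus, \eqref{prof} reads
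\[
\alpha k=LF^m=\int_0^{k^m}g_{r(l)}\,dl-\int_{k^m}^{F(0)^m}g_{r(l)}\,dl .
\]
By Lemma \ref{lem.g} the right-hand side is strictly increasing in $|x|$, a contradiction.

\smallskip
{\sc Step 3: $u^\#(1)\ne F$.} Let $Z(r,t)=\int_{B_r}(u^\#(t)-U(t))\le0$. Since $u(t)\to u_0$ in $L^1$, there is a regular time $t_0<1$ with $u^\#(t_0)\neq U(t_0)$. We claim that $Z(r,t_0)<0$ for all $r>0$.

Suppose that $Z(r,t_0)=0$. By \eqref{shell} and Step 2, the set $E=\{u(t_0)>U(r,t_0)\}$ has measure $|B_r|$. The nonpositive function $t\mapsto\int_Eu(t)-\int_{B_r}U(t)$ then vanishes at $t_0$. But its derivative at $t_0$ is negative, by \eqref{riesz}, \eqref{super} and the strict form of Lemma \ref{lem.touch}. This proves the claim.

By the identity in \eqref{super}, for $0<\tau<1$ we have $\int_{B_r}(U(t_0)-U(t_0+\tau))\le\tau\,b(r)$, where $b$ is bounded and tends to $0$ as $r\to0$ and as $r\to\infty$. On compact subsets of $(0,\infty)$ the function $Z(\cdot,t_0)$ is bounded away from $0$. Hence $z_\tau(t_0)=o(\tau)$ as $\tau\to0$. By Theorem \ref{thm.comp}, $z_\tau(1)=o(\tau)$. For fixed $r>0$ and small $\tau$ we obtain
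\[
Z(r,1)\le z_\tau(1)-\int_{B_r}(U(1)-U(1+\tau))=o(\tau)-\alpha|B_r|F(r)\,\tau<0 .
\]

{\sc Step 4: conclusion.} Let $f=u^\#(1)$. If $p<\infty$, strict convexity and $f\prec F$ give $\int(F^p-f^p)>p\int f^{p-1}(F-f)\ge0$.

Let $p=\infty$. The function $W=\int_{1/2}^1u^m\,dt$ satisfies $W+LW=W+u(\frac12)-u(1)\in L^{1/m}\cap L^\infty$. Since $(1+L)^{-1}$ has an integrable kernel, $W$ vanishes at infinity. By (S4), $u^m(1)\le CW$. So $u(1)$ attains its maximum, say at $0$.

Suppose that $u(0,1)=F(0)=k$. Since $u(0,t)\le U(0,t)$ for all $t$, (S2) gives $Lu^m(0,1)=LF^m(0)<\infty$. On the other hand,
\[
Lu^m(0,1)=\int(k^m-u^m(1))\,J\ge\int(k^m-f^m)\,J>\int(k^m-F^m)\,J=LF^m(0).
\]
The first inequality is that of Hardy and Littlewood. The second is the proof of Lemma \ref{lem.touch} with $r=0$ and $g_0=J$. That proof applies because $\psi=mF^{m-1}J$ is nonincreasing and $\psi\,(k-F)$ is locally integrable. This contradiction ends the proof.
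\end{proof}

\section{Optimal estimates in the porous medium range. Extremal data}

In this section $m>1$, so that $\sigma\beta$ and $\delta$ lie in $(0,1)$. An \emph{orbit} is a family of nonnegative functions $u(t)\in L^1$, $t>0$, such that $u(t+\tau)=S_tu(\tau)$ for all $t,\tau>0$. This includes the solutions with measure data, in particular $U$. An orbit of mass $M$ satisfies $\|u(t)\|_p\le C_pM^\delta t^{-\gamma}$. We call it \emph{extremal} if $M=1$ and $\|u(1)\|_p=C_p$.

\begin{theorem}\label{thm.slow}
Let $N\ge1$, $0<\sigma<2$, $m>1$ and $1<p\le\infty$.
\begin{itemize}
\item[\rm(i)] We have $C_p>\|F\|_p$. More precisely, there are $\rho,t>0$ such that $u_0=F\one_{B_\rho}$ satisfies $\|S_tu_0\|_p>\|F\|_p\|u_0\|_1^\delta\,t^{-\gamma}$.
\item[\rm(ii)] There exists an extremal orbit.
\item[\rm(iii)] Every extremal orbit has the form $S_tu_0$, where $u_0\in L^m$ has compact support.
\end{itemize}
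\end{theorem}

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and put $\zeta_\rho(x)=\zeta(x/\rho)$. Let $0\le g\le f$ with $\|f\|_1\le1$, and let $w(t)=S_tf-S_tg\ge0$. By \eqref{smooth}, $0\le(S_tf)^m-(S_tg)^m\le Ct^{\sigma\beta-1}w(t)$. Thus \eqref{vweak} gives
\begin{equation}\label{tail}
\Big|\int\zeta_\rho\,w(t)-\int\zeta_\rho\,w(0)\Big|\le C\rho^{-\sigma}t^{\sigma\beta}\|f-g\|_1 .
\end{equation}
By conservation of mass, the same holds with $1-\zeta_\rho$ in place of $\zeta_\rho$.

\subsection{Removing the distant mass}

Let $u$ be an orbit of unit mass. By (S2), $u(1)$ vanishes at infinity. We translate $u$ so that $u(1)$ attains its maximum at $0$. For $R>0$ and $0<\ve<1/4$ put
\[
d=d(\ve)=\int_{B_R^c}u(\ve),\qquad \tilde u(t)=S_{t-\ve}\big(u(\ve)\one_{B_R}\big)\quad\text{for }t\ge\ve .
\]
Constants in this subsection may depend on $u$, but never on $\ve$.

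\begin{lemma}\label{lem.far}
For every $\eta>0$ there is $R$ such that
\[
\|\tilde u(1)\|_p\ge(1-\eta\,d)\,\|u(1)\|_p\qquad\text{for all }\ve\in(0,1/4).
\]
\end{lemma}

\begin{proof}
Here the constants are also independent of $R$, and $o(1)$ refers to $R\to\infty$, uniformly in $\ve$. The difference $w=u-\tilde u\ge0$ has mass $d$. Two applications of \eqref{tail} give
\[
d\le\int_{B_{R/2}^c}u(1)+CR^{-\sigma}=o(1),\qquad \int_{B_{R/2}}w(t)\le CR^{-\sigma}d\quad\text{for }\ve\le t\le1 .
\]
Hence, for any fixed bounded $\psi\ge0$ which vanishes at infinity,
\begin{equation}\label{small}
\sup_{\ve\le t\le1}\int\psi\,w(t)=o(1)\,d .
\end{equation}
If $p<\infty$, take $\psi=u(1)^{p-1}$. H\"older's inequality gives
\[
\|u(1)\|_p^{p-1}\|\tilde u(1)\|_p\ge\int\psi\,\tilde u(1)=\|u(1)\|_p^p-o(1)\,d,
\]
as required. If $p=\infty$, then by \eqref{small} it suffices to prove that, for large $R$,
\begin{equation}\label{local}
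w(0,1)\le CI,\qquad I=\sup_{1/2\le t\le1}\int\frac{w(x,t)}{(1+|x|)^{N+\sigma}}\,dx .
\end{equation}
We adapt the touching argument of Caffarelli and Silvestre \cite[Section 5]{CS}.

On $Q=\overline{B_1}\times[\frac12,1]$ we have $u\ge c>0$ and $|u_t|\le C$. Since $d=o(1)$, the common modulus of continuity in (S2) gives $\sup_Qw=o(1)$. So $\tilde u\ge c/2$ on $Q$ for large $R$. Let $h=u^m-\tilde u^m$. Then $0\le h\le Cw$ on $\R^N\times[\frac12,1]$, and $w\le Ch$ on $Q$. Subtracting the equations gives
\begin{equation}\label{heq}
m\tilde u^{m-1}Lh=-h_t+m(u^{m-1}-\tilde u^{m-1})u_t\le-h_t+Ch\qquad\text{on }Q .
\end{equation}
Put $\ell(x,t)=(1-|x|^2)(2t-1)^{1/\sigma}$. Let $\ell^Nh$ attain its maximum over $Q$ at $(x_0,t_0)$, and denote the values of $\ell$ and $h$ there by $\ell_0$ and $h_0$. We may assume that both are positive. At that point $\partial_t(\ell^Nh)\ge0$, so $h_t\ge-C\ell_0^{-\sigma}h_0$. By \eqref{heq},
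\begin{equation}\label{upper}
Lh(x_0,t_0)\le C\ell_0^{-\sigma}h_0 .
\end{equation}
Let $r=\lambda\ell_0$ with $0<\lambda\le1/4$. For $|x-x_0|<r$,
\[
h(x,t_0)\le h_0\Big(\frac{1-|x_0|^2}{1-|x|^2}\Big)^N,
\]
with equality at $x_0$. In this ball the right-hand side has second derivatives bounded by $C\ell_0^{-2}h_0$. For $|x-x_0|\ge r$ we have $1+|x|\le3|x-x_0|/r$. Splitting the singular integral at radius $r$, we get
\[
Lh(x_0,t_0)\ge-C\ell_0^{-2}r^{2-\sigma}h_0+c\,r^{-\sigma}h_0-Cr^{-N-\sigma}I,
\]
with constants independent of $\lambda$. Together with \eqref{upper}, this yields
\[
(c\lambda^{-\sigma}-C)\,\ell_0^Nh_0\le C\lambda^{-N-\sigma}I .
\]
Fix $\lambda$ small. Then $h(0,1)\le\ell_0^Nh_0\le CI$, which proves \eqref{local}.
\end{proof}

\begin{proposition}\label{prop.trunc}
Let $R$ be given by Lemma \ref{lem.far} with $\eta=\delta/2$. Suppose that
\begin{equation}\label{nogain}
\|\tilde u(1)\|_p\le\|u(1)\|_p\,(1-d)^\delta(1-\ve)^{-\gamma}\qquad\text{for all }\ve\in(0,1/4).
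\end{equation}
Then $d(\ve)\le C\ve$ for $\ve\in(0,1/4)$, and $\sup_{t>0}\|u(t)\|_m<\infty$.
\end{proposition}

\begin{proof}
Since $(1-d)^\delta\le1-\delta d$, Lemma \ref{lem.far} and \eqref{nogain} give
\[
(1-\ve)^\gamma(1-\delta d/2)\le1-\delta d .
\]
Hence $\delta d/2\le1-(1-\ve)^\gamma\le C\ve$. It follows that
\[
\int_{B_R^c}u^m(t)\le Ct^{\sigma\beta-1}d(t)\le C\qquad\text{for }0<t<1/4 .
\]
The function $L\zeta_R$ is bounded, and $L\zeta_R\ge c>0$ in $B_R$, where $\zeta_R$ takes its maximum value. By \eqref{vweak} and conservation of mass,
\[
C\ve\ge\int(1-\zeta_R)u(\ve)\ge\int_{\ve/2}^\ve\!\int u^mL\zeta_R\ge c\int_{\ve/2}^\ve\|u(t)\|_m^m\,dt-C\ve .
\]
Since $\|u(t)\|_m$ is nonincreasing, $\|u(\ve)\|_m\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.slow}}

(i) We have $\|U(t)\|_m^m=t^{\sigma\beta-1}\|F\|_m^m\to\infty$ as $t\to0$. By Proposition \ref{prop.trunc}, \eqref{nogain} fails for $u=U$ and some $\ve$. Thus the datum $U(\ve)\one_{B_R}$, which has mass $1-d$, violates at time $1-\ve$ the estimate \eqref{smooth} with constant $\|F\|_p$. This datum is a rescaling of $F\one_{B_\rho}$ with $\rho=R\ve^{-\beta}$.

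\medskip
(ii) Take solutions $u_j$ of unit mass with $\|u_j(1)\|_p\to C_p$. Since $\|u_j(1)\|_p\le\|u_j(1)\|_\infty^{1-1/p}$, we may translate them so that $u_j(0,1)=\|u_j(1)\|_\infty\ge c>0$. By (S2), a subsequence converges locally uniformly in $\R^N\times(0,\infty)$ to a function $u$ with $u(0,1)>0$.

We check that $u$ is an orbit. Fix $\tau,t>0$ and let $f_j=\min\{u_j(\tau),u(\tau)\}$. Then $f_j\to u(\tau)$ in $L^1$, so $S_tf_j\to S_tu(\tau)$ in $L^1$. By \eqref{tail},
\[
\limsup_{j\to\infty}\int\zeta_\rho\,\big(u_j(t+\tau)-S_tf_j\big)\le C\rho^{-\sigma}t^{\sigma\beta}.
\]
The integrand is nonnegative. Letting $\rho\to\infty$ gives $u(t+\tau)=S_tu(\tau)$. So $u$ is an orbit, of mass $M\in(0,1]$.

If $p=\infty$, then $C_\infty=u(0,1)\le C_\infty M^\delta$. Hence $M=1$ and $u$ is extremal.

If $p<\infty$, we exclude loss of mass by the subadditivity argument of Lions \cite{Lio}. Fix $\tau\in(0,1)$ and $\rho>R>0$, and now let $f_j=u_j(\tau)\one_{B_R^c}$. By \eqref{tail}, the nonnegative function $u_j(1)-S_{1-\tau}f_j$ has mass at most $C\rho^{-\sigma}$ outside $B_{2\rho}$. As $u_j(1)\le C_\infty$, we obtain
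\[
\|u_j(1)\|_p^p\le\int_{B_{2\rho}}u_j(1)^p+C_p^p(1-\tau)^{-p\gamma}\|f_j\|_1^{p\delta}+C\rho^{-\sigma}.
\]
Let $j\to\infty$, then $\rho\to\infty$, then $R\to\infty$, and finally $\tau\to0$. This gives
\[
C_p^p\le\|u(1)\|_p^p+C_p^p(1-M)^{p\delta}\le C_p^p\big(M^{p\delta}+(1-M)^{p\delta}\big).
\]
Since $p\delta=1+(p-1)\sigma\beta>1$ and $M>0$, we conclude that $M=1$ and $\|u(1)\|_p=C_p$.

\medskip
(iii) An extremal orbit, translated as above, satisfies \eqref{nogain} by the definition of $C_p$. By Proposition \ref{prop.trunc} and \eqref{vweak}, $u(t)$ converges weakly in $L^m$ as $t\to0$ to a function $u_0$ supported in $\overline{B_R}$. Since $d(t)\to0$, the convergence also holds against bounded continuous functions. It remains to show that $u$ coincides with $v=S_tu_0$.

If $N>\sigma$, this is the uniqueness theorem of Grillo, Muratori and Punzo \cite[Theorem 3.4]{GMP}. It states that a nonnegative weak energy solution which is bounded in $L^1$, and bounded for $t\ge\tau$ for every $\tau>0$, is determined by its initial trace, taken against bounded continuous functions.

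If $N=1\le\sigma$, then $\alpha<1$ and Ole\u{\i}nik's classical argument applies. Let $W(t)=\int_0^t(u^m-v^m)$. Then $\|W(t)\|_1\le Ct$ and $LW=v-u\in L^2$, so $W(t)\in H^\sigma$. The function $e(t)=\E(W,W)=\int W(v-u)$ satisfies
\[
0\le e(t)\le Ct^{1-\alpha},\qquad e'(t)=2\int(u^m-v^m)(v-u)\le0 .
\]
Hence $e\equiv0$ and $u=v$. \qed

\section{Explicit bounds for the best constant}

\subsection{An explicit barrier}

Let $m>1$ and $q=s/(m-1)$. Define
\begin{equation}\label{K}
\kappa=2^\sigma\frac{\Gamma(q+s+1)\,\Gamma(\frac N2+s)}{\Gamma(q+1)\,\Gamma(\frac N2)},\qquad
K=\frac\alpha\kappa\left(\frac{\Gamma(q+1+\frac N2)}{\pi^{N/2}\,\Gamma(q+1)}\right)^{\sigma/N},
\end{equation}
and
\[
V(x)=K^\alpha\Big(1-\frac{|x|^2}{R^2}\Big)_+^q,\qquad R^\sigma=\frac\kappa\alpha K^{\alpha(m-1)} .
\]
With these choices $V$ has unit mass. Profiles of this shape were found by Biler, Imbert and Karch \cite{BIK} as exact self-similar solutions of a different model, the porous medium equation with nonlocal pressure. For \eqref{eq} they are not solutions, but they give bounds from both sides.

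\begin{theorem}\label{thm.expl}
Let $m>1$. Every solution of unit mass satisfies $u^\#(t)\prec t^{-\alpha}V(\cdot\,t^{-\beta})$ for all $t>0$. For $1<p\le\infty$,
\begin{equation}\label{twop}
(1-1/p)^\gamma\,\delta^{\delta/(m-1)}\,\|V\|_p\le C_p\le\|V\|_p .
\end{equation}
For $p=\infty$ this is \eqref{two}.
\end{theorem}

For example, if $N=3$ and $\sigma=1$, the ratio of the two bounds for $C_\infty$ exceeds $0.87$ when $m=3$ and $0.98$ when $m=10$.

\begin{proof}
Dyda's formula \cite[Theorem 1]{Dyd} states that, for $q\ge0$ and $|x|<1$,
\begin{equation}\label{dyda}
L(1-|x|^2)_+^{q+s}=\kappa\,\hyp\big(-q,\tfrac N2+s;\tfrac N2;|x|^2\big).
\end{equation}
Since $mq=q+s$, we get $LV^m=\alpha K^\alpha\,\hyp(-q,\frac N2+s;\frac N2;|x|^2/R^2)$ in $B_R$. We also use Euler's integral. It shows that, for $c>b>0$ and $y<1$, the value $\hyp(a,b;c;y)$ is the mean of $(1-\lambda y)^{-a}$ with respect to a probability measure on $0<\lambda<1$.

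\smallskip
{\sc Step 1: upper bound.} Let $r<R$. By antisymmetry, $\Phi_r(V^m)=\int_{B_r}LV^m$. Integrating the hypergeometric series term by term, we find
\[
\Phi_r(V^m)=\alpha K^\alpha|B_r|\,\hyp\big(-q,\tfrac N2+s;\tfrac N2+1;r^2/R^2\big)\ge\alpha|B_r|\,V(r).
\]
The inequality follows from Euler's integral, because $s<1$. This is (B1). In $B_r$, the function $V^{m-1}g_r$ is a constant multiple of
\[
\Big(\frac{R^2-|x|^2}{r^2-|x|^2}\Big)^s\cdot(r^2-|x|^2)^sg_r(x).
\]
Both factors are nondecreasing in $|x|$, the second by Lemma \ref{lem.g}. This is (B2). Theorem \ref{thm.comp} gives the comparison, and hence $C_p\le\|V\|_p$.

\smallskip
{\sc Step 2: lower bound.} By Pfaff's transformation, for $0\le z<1$,
\[
\hyp\big(-q,\tfrac N2+s;\tfrac N2;z\big)=(1-z)^q\,H\Big(\frac z{z-1}\Big),\qquad H(y)=\hyp\big(-q,-s;\tfrac N2;y\big).
\]
By Euler's integral, $H'(y)=\frac{2qs}N\,\hyp(1-q,1-s;\frac N2+1;y)>0$. So $H(y)\le H(0)=1$ for $y\le0$. Therefore $LV^m\le\alpha V$ in $B_R$, and
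\[
\underline u(x,t)=\big(1+(m-1)\alpha t\big)^{-1/(m-1)}V(x)
\]
satisfies $\underline u_t+L\underline u^m\le0$ in $B_R$.

Let $u=S_tV$ and $\varphi_j=\min\{1,(j(\underline u^m-u^m)-1)_+\}$. Since $V^m\in H^s$, at regular times $\varphi_j$ belongs to $H^s\cap L^\infty$. It has compact support in $B_R$. Hence
\[
\int(\underline u_t-u_t)\varphi_j\le-\E(\underline u^m-u^m,\varphi_j)\le0 .
\]
Letting $j\to\infty$, we see that $\int(\underline u-u)_+$ is nonincreasing. Thus $u\ge\underline u$, and
\[
C_p\ge t^\gamma\big(1+(m-1)\alpha t\big)^{-1/(m-1)}\|V\|_p\qquad\text{for all }t>0 .
\]
The choice $t=(1-1/p)/\delta$ gives \eqref{twop}. For $p=\infty$ we have $\delta=1/(1+\nu)$ and $\delta/(m-1)=\alpha/\nu$, which gives \eqref{two}.
\end{proof}

\subsection{The size of the gap for large $m$}

Both $F(0)$ and $C_\infty$ tend to $1$ as $m\to\infty$, and it is their $m$-th powers that have to be compared. Let $\kappa_0$ be the value of $\kappa$ at $q=0$. By \eqref{dyda}, the function $(\rho^2-|x|^2)_+^s/\kappa_0$ solves $Lw=1$ in $B_\rho$.

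\begin{theorem}\label{thm.mesa}
As $m\to\infty$, we have $m\,C_\infty^m\to\omega_N^{-\sigma/N}/\kappa_0$ and
\[
\Big(\frac{F(0)}{C_\infty}\Big)^m\longrightarrow\theta^{\sigma/N},\qquad\text{where}\quad
\theta=\frac{\Gamma(\frac N2+s)}{\Gamma(s)\,\Gamma(\frac N2+1)}<1 .
\]
\end{theorem}

\begin{proof}
We have $m\alpha\to1$, and $m-1/\alpha$ does not depend on $m$. So \eqref{two} gives $C_\infty\to1$ and the first limit. The ratio $\Gamma(\frac N2+s)/\Gamma(s)$ is strictly increasing in $s$, so $\theta<1$.

The limit of $F$ was described by V\'azquez \cite{Vmesa}. We rederive what we need, in order to obtain the constant and the convergence at the origin. Let $w_m=F^m/\alpha$. Since $F\le C_\infty$, these functions are bounded in $L^1\cap L^\infty$. By \eqref{prof},
\[
Lw_m=N^{-1}\mathrm{div}(xF)\le F ,
\]
so they are also bounded in $H^s$. By \eqref{vweak},
\[
\int(1-\zeta_r)F\le Cr^{-\sigma}\int_0^1\!\!\int U^m=Cr^{-\sigma}\frac N\sigma\|w_m\|_1 ,
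\]
with $C$ independent of $m$. By Helly's theorem, along a subsequence $F\to F_\infty$ and $w_m\to w$ pointwise. The last estimate shows that $F\to F_\infty$ in $L^1$ as well.

We have $F_\infty=1$ wherever $w>0$. So $\{w>0\}$ is, up to a null set, a ball $B_\rho$ with $0\le\rho<\infty$. The limit equation $Lw=N^{-1}\mathrm{div}(xF_\infty)$ gives $Lw=1$ in $B_\rho$. As $w\in H^s$, it follows that $w=(\rho^2-|x|^2)_+^s/\kappa_0$.

In the Fourier variable $k=|\xi|$ the limit equation reads $Nk^{\sigma-1}\widehat w=-\partial_k\widehat F_\infty$. The transform of $(1-|x|^2)_+^s$ is $\pi^{N/2}\Gamma(s+1)(2/k)^\mu\mathcal J_\mu(k)$, where $\mu=\frac N2+s$ and $\mathcal J_\mu$ is the Bessel function. By Weber's integral,
\[
\int_0^\infty k^{\sigma-1}(2/k)^\mu\mathcal J_\mu(k)\,dk=\frac{2^{\sigma-1}\Gamma(s)}{\Gamma(\frac N2+1)} .
\]
Therefore $1=\widehat F_\infty(0)=N\int_0^\infty k^{\sigma-1}\widehat w\,dk=\omega_N\rho^N/\theta$.

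Finally, the maximum principle in $B_r$ gives $w_m(r)\le w_m(0)\le w_m(r)+C_\infty r^\sigma/\kappa_0$ for every $r>0$. Hence
\[
F(0)^m/\alpha=w_m(0)\longrightarrow\rho^\sigma/\kappa_0=(\theta/\omega_N)^{\sigma/N}/\kappa_0 .
\]
This limit does not depend on the subsequence.
\end{proof}

\section{Extensions and open problems}

\noindent$\bullet$ {\bf Signed data and other nonlinearities.} Since $|S_tu_0|\le S_t|u_0|$, the constants $C_p$ are the same for data of any sign. The proof of Theorem \ref{thm.comp} uses the equation only through \eqref{riesz}. That inequality between the outer terms also holds for solutions of $u_t+LA(u)=0$ with the regularity in (S1), provided that $A(l)-l^m$ is nondecreasing. Such solutions, if their mass stays at most $1$, therefore satisfy the concentration comparisons of Theorems \ref{thm.fast} and \ref{thm.expl}. No concavity of $A$ is needed.

\medskip
\noindent$\bullet$ {\bf The limits $\sigma\to2$ and $m\to1$.} For $\sigma=2$ the function $V$ is the classical Barenblatt profile, so the upper bound in \eqref{twop} becomes the classical best constant.

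For $m$ close to $1$ there is another bound. Let $m>1$ and $\ve>0$. The function $(u-\ve)_+$ satisfies the linear version of \eqref{riesz}, with the factor $m\ve^{m-1}$ in front of the flux. Comparing it with the fractional heat kernel, whose profile we call $P$, we get
\[
C_\infty\le\ve+P(0)\,(m\ve^{m-1})^{-N/\sigma}.
\]
With $\ve=m-1$, the right-hand side tends to the best linear constant $P(0)$ as $m\to1$.

\medskip
\noindent$\bullet$ {\bf Open problems.} For $m>1$ we do not know whether the extremal data are bounded, radially symmetric, or unique up to translation and scaling. By Theorem \ref{thm.slow} no extremal orbit is self-similar, and we do not expect a closed formula for $C_p$.

\end{document}
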